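\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\|#2\|_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{\bf Infinitely many solutions of the scalar field equation with a nonsymmetric potential\thanks{{\em MSC2020:} Primary 35J61, Secondary 35J20, 35B38
\newline \indent\; {\em Key Words and Phrases:} scalar field equation, sign-changing solutions, balanced frameworks, finite dimensional reduction, linking}}
\author{Claude}
\date{Autonomous unpublished manuscript}

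\begin{document}

\maketitle

\begin{abstract}
We prove that the subcritical scalar field equation in $\R^N$, $N \ge 2$, has infinitely many sign-changing solutions when the Schr\"odinger operator is positive and the potential approaches its limit from one side, faster than $|x|^{-2}$. No symmetry, smallness, monotonicity, or smoothness is assumed, and the potential may be constant outside a compact set. In this range of decay, the $N - 1$ pairs of solutions in a theorem of Perera become infinitely many. For the remaining potentials in that theorem we obtain $N$ pairs. The infinite family is found by building a large self-supporting framework of ground states and positioning it around the origin by a linking argument.
\end{abstract}

\section{Introduction}

Consider the scalar field equation
\begin{equation} \label{1.1}
- \Delta u + V(x)\, u = |u|^{p-2}\, u, \quad u \in H^1(\R^N),
\end{equation}
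in dimension $N \ge 2$, with an exponent $p > 2$ below the Sobolev exponent $2^\ast$ and a potential $V \in L^\infty(\R^N)$ that has a limit $V^\infty > 0$ as $|x| \to \infty$. We put $W = V^\infty - V$ and denote the norm of $L^q(\R^N)$ by $|\cdot|_q$. Nontrivial solutions come in pairs $\pm u$ and are critical points of
\[
\E(u) = \frac12 \int_{\R^N} \big(|\nabla u|^2 + V(x)\, u^2\big) - \frac1p \int_{\R^N} |u|^p.
\]
Replacing $V$ by $V^\infty$ gives the functional $\E^\infty$ of the problem at infinity,
\begin{equation} \label{1.2}
- \Delta u + V^\infty\, u = |u|^{p-2}\, u, \quad u \in H^1(\R^N),
\end{equation}
which has a unique positive radial solution $w$ (see Berestycki and Lions \cite{BeLi} and Kwong \cite{Kw}). Solutions of \eqref{1.2} can escape to infinity along Palais-Smale sequences of $\E$, so the evenness of $\E$ does not by itself give infinitely many critical points.

Suppose for the moment that $V$ is positive. A positive solution exists when $W \ge 0$ (see Lions \cite{Li}), and also when $W \le 0$ decays at a suitable exponential rate (see Bahri and Lions \cite{BaLi}). For radial $V$, compactness is recovered among radial functions and there are infinitely many solutions. Wei and Yan \cite{WeYa} found infinitely many positive solutions for radial potentials with $W \sim - c\, |x|^{-m}$, $m > 1$. Their result was extended to potentials that are nearly radial at infinity by del Pino et al.\! \cite{dPWY}, Molle and Passaseo \cite{MoPa} (see also the announcement \cite{MoPa0}), and recently He et al.\! \cite{HLWW}.

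For potentials that are not nearly radial, Cerami et al.\! \cite{CDS} obtained infinitely many solutions when the radial derivative of $V$ is positive near infinity, decays more slowly than every exponential, and controls the tangential derivatives. Cerami et al.\! \cite{CPS} and Ao and Wei \cite{AoWe} treated small and slowly decaying $W$ that are negative near infinity, and Cerami et al.\! \cite{CMP} treated slowly decaying potentials with suitable dips. When $V$ approaches its limit from below and no such structure is assumed, only finitely many solutions were known. Under a lower bound of the form
\begin{equation} \label{1.3}
W(x) \ge c_0\, e^{- a\, |x|}, \qquad c_0 > 0, \quad 0 < a < 2\, \sqrt{V^\infty},
\end{equation}
Clapp and Weth \cite{ClWe} obtained $N/2 + 1$ pairs. Perera \cite{Pe} obtained $N - 1$ pairs when $N \ge 3$, \eqref{1.3} holds in all of $\R^N$, and
\begin{equation} \label{1.4}
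|W|_{p/(p-2)} < \left(2^{(p-2)/p} - 1\right) \lambda_1^\infty, \qquad \lambda_1^\infty := |w|_p^{p-2}.
\end{equation}
Our main result is the following.

\begin{theorem} \label{Theorem 1.1}
Assume that $N \ge 2$, $p \in (2,2^\ast)$, $V \in L^\infty(\R^N)$,
\begin{equation} \label{1.5}
W(x) = o(|x|^{-2}) \text{ as } |x| \to \infty,
\end{equation}
and one of the following holds:
\begin{enumerate}
\item[{\em (i)}] $W \ge 0$ and the spectrum of $- \Delta + V$ lies in $(0,\infty)$;
\item[{\em (ii)}] $W \le 0$;
\item[{\em (iii)}] $W$ or $- W$ satisfies \eqref{1.3} outside some ball, and $0$ is not in the spectrum of $- \Delta + V$.
\end{enumerate}
Then \eqref{1.1} has a sequence of sign-changing solutions $u_k$ with $|u_k|_p \to \infty$.
\end{theorem}

Neither \eqref{1.3} nor \eqref{1.4} is needed in cases (i) and (ii). For example, the theorem applies to every positive potential for which $W$ has compact support and one sign, a case that none of the above results on nonsymmetric potentials gives multiplicity for. In case (iii), $V$ may be of any size and sign on a bounded set.

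We also improve the theorem of \cite{Pe} under exactly its own hypotheses.

\begin{theorem} \label{Theorem 1.2}
Assume that $N \ge 3$, $p \in (2,2^\ast)$, and $V \in L^\infty(\R^N)$ tends to $V^\infty > 0$ and satisfies \eqref{1.3} in $\R^N$ and \eqref{1.4}. Then \eqref{1.1} has at least $N$ pairs of nontrivial solutions. If \eqref{1.5} also holds, then it has infinitely many.
\end{theorem}

The statement one would most like is that Theorem \ref{Theorem 1.1} holds with $W \to 0$ in place of \eqref{1.5}. We have not been able to prove or disprove this. For potentials that violate \eqref{1.5}, our only contribution is the first assertion of Theorem \ref{Theorem 1.2}.

The proof of Theorem \ref{Theorem 1.1} starts from solutions of \eqref{1.2} made of copies of $\pm w$ along a planar framework of size $k$ with a hole in the middle. Solutions of this type are due to Musso et al.\! \cite{MPW} and Ao et al.\! \cite{AMPW}, and the nondegeneracy of those in \cite{MPW} was proved by Ao et al.\! \cite{AMW}. We give a separate construction because we need a nondegeneracy estimate that is uniform in $k$ at a fixed spacing of the bumps. Reducing first to the positions of the bumps and then to rigid motions follows \cite{dPWY,HLWW}. In those papers the potential holds the bumps in place, so its asymptotic form has to be prescribed. Our framework supports itself, and the potential only selects its position, as in the perturbation method of Ambrosetti and Badiale \cite{AmBa}. The exponent in \eqref{1.5} comes from Hardy's inequality along the edges of the framework.

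\section{Preliminaries}

After scaling, we may assume that $V^\infty = 1$. This section concerns only the problem at infinity, and the constants $C, c > 0$ in it depend only on $N$ and $p$. Set
\[
f(t) = |t|^{p-2}\, t, \qquad \alpha = \min\, \{1,p - 2\}, \qquad \nu = \alpha/8, \qquad \gamma = \nu/24.
\]
Recall that $w \le C e^{-|x|}$, that the derivatives of $w$ up to order three are $O(w)$, and that the kernel of $- \Delta + 1 - f'(w)$ in $H^1(\R^N)$ is spanned by $\partial_1 w, \dots, \partial_N w$. The interaction
\[
\Psi(|z|) = \int_{\R^N} w(x)^{p-1}\, w(x - z)\, dx
\]
satisfies $\Psi(t) \sim c\, t^{-(N-1)/2}\, e^{-t}$ as $t \to \infty$ (see \cite{Kw,BaLi,dPWY} for these facts). Since
\[
- \Psi'' - \frac{N - 1}{t}\, \Psi' + \Psi = w^{p-1} \ast w^{p-1} = O(e^{-(1 + \alpha/2)\, t}),
\]
we also have
\begin{equation} \label{2.1}
\Psi'(t) \sim - \Psi(t), \qquad \kappa(t) := - \frac{t\, \Psi''(t)}{\Psi'(t)} = t + \frac{N - 1}{2} + o(1).
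\end{equation}

Let $\beta = \pi/8$. The framework $\F \subset \R^2 \times \{0\} \subset \R^N$ consists of the two regular octagons with vertices $e^{2in\beta}$ and $2e^{2in\beta}$, and the eight radial spokes joining them. Orient each edge $s$, let $|s|$ and $\hat s$ be its length and direction, and give it the tension
\[
t_s = 1 \text{ (inner octagon)}, \qquad t_s = - 1 \text{ (outer octagon)}, \qquad t_s = 2 \sin \beta \text{ (spokes)}.
\]
The forces balance at each vertex. Equivalently, if $\varphi$ assigns a vector of $\R^N$ to each vertex and $\varphi_s$ is its increment along $s$, then
\begin{equation} \label{2.2}
\sum_s\, t_s\, \hat s \cdot \varphi_s = 0.
\end{equation}

We use a large spacing $\ell$, and an integer $k$ that is large in terms of $\ell$. Let $\tau = - \Psi'(\ell)$, define $\ell_s$ by $- \Psi'(\ell_s) = |t_s|\, \tau$, and let $\kappa_s = \kappa(\ell_s)$. On the octagons, $\ell_s = \ell$ and $\kappa_s = \kappa := \kappa(\ell)$. On the spokes we write $\kappa_s = \kappa'$. There, by \eqref{2.1},
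\begin{equation} \label{2.3}
\lim_{\ell \to \infty}\, (\ell_s - \ell) = \lim_{\ell \to \infty}\, (\kappa' - \kappa) = - \log\, (2 \sin \beta) > 0.
\end{equation}
Let $m_s$ be an even integer within $1$ of $k \ell\, |s|/\ell_s$. Divide the edge $s$ of the dilated framework $k \ell\, \F$ into $m_s$ equal segments, called bonds and oriented like $s$. Their endpoints form a configuration $y^\ast = (y^\ast_i)_{i \in \I}$, whose number of points is of order $k$. Choose signs $\sigma_i$ that alternate along the outer octagon and equal $1$ at all vertices and on all other edges. Then $\sigma_i \sigma_j$ is the sign of $t_s$ for each bond $\{i,j\}$ of $s$.

For $\eta \in (\R^N)^\I$, let $\eta_b$ be its increment along the bond $b$, and let $\norm[q]{\eta}$ be the $l^q$ norm of $(\eta_b)_b$. Let $\Xi$ be the space of those $\eta$ whose restriction to the sixteen vertices is orthogonal to the infinitesimal rigid motions of the vertices of $\F$. The seminorms $\norm[q]{\cdot}$ are norms on $\Xi$, and
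\begin{equation} \label{2.4}
\max_i\, |\eta_i| \le C\, k^{1 - 1/q}\, \norm[q]{\eta} \quad \text{if $\eta \in \Xi$ or some $\eta_i$ vanishes.}
\end{equation}
Set $\rho = e^{- \gamma \ell/2}$, and let $\Y$ be the open set of all images under rigid motions of the configurations $y$ with $\norm[\infty]{y - y^\ast} < \rho$.

Let $n(i,j)$ be the distance in the graph formed by the bonds. Adjacent edges of $\F$ meet at angles of at least $3 \beta$, and $2 \sin\, (3 \beta/2) > 1.11$. So for $y \in \Y$ and $i \ne j$,
\begin{equation} \label{2.5}
|y_i - y_j| \ge \max\, \{\ell - 1,\, c\, \ell\, n(i,j)\}, \qquad |y_i - y_j| \ge 1.1\, \ell \text{ unless $\{i,j\}$ is a bond.}
\end{equation}
Balls of radius $t$, in the graph or in $\R^N$, contain at most $C\, (1 + t)$ of the points. Hence $\eta_i^\sharp := \sum_b e^{- n(i,b)}\, |\eta_b|$ satisfies
\begin{equation} \label{2.6}
|\eta_i - \eta_j| \le e^{n(i,j)}\, \eta_i^\sharp, \qquad \norm[l^q]{\eta^\sharp} \le C\, \norm[q]{\eta}, \quad 1 \le q \le \infty.
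\end{equation}

The reduced energy will be compared with
\[
E^\ast(y) = - \sum_{\text{bonds } \{i,j\}} \sigma_i \sigma_j\, \Psi(|y_i - y_j|),
\]
whose Hessian at $y^\ast$ is close to
\[
H[\xi,\eta] = \sum_s \sum_{b \subset s}\, \eta_b \cdot M_s\, \xi_b, \qquad M_s = \frac{\tau\, t_s\, m_s}{k \ell\, |s|}\, \big(\Id - (1 + \kappa_s)\, \hat s \otimes \hat s\big).
\]
Below, $q'$ is the exponent conjugate to $q$.

\begin{lemma} \label{Lemma 2.1}
There is $K = c\, \tau/\ell$ such that, for $q = 2, \infty$,
\[
\sup\, \big\{H[\xi,\eta] : \eta \in \Xi,\, \norm[q']{\eta} \le 1\big\} \ge K\, \norm[q]{\xi} \quad \forall \xi \in \Xi.
\]
\end{lemma}

\begin{proof}
Split $\xi$ into a part that is affine along each edge and a part that vanishes at the vertices. On the increments, the first projection is the average over each edge. So both projections have norm at most $2$, and the two subspaces are $H$-orthogonal. It suffices to treat them separately.

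If $\xi$ vanishes at the vertices, then $(M_s\, \xi_b)$ has mean zero on each edge. Take a unit vector of $l^{q'}$ that norms it, and subtract its edge means. The result is the family of increments of some $\eta \in \Xi$, and the estimate follows since $|M_s^{-1}| \le C \ell/\tau$.

If $\xi$ is affine with vertex values $\varphi$, then $\norm[q]{\xi}$ is comparable to $k^{1/q - 1}\, |\varphi|$ and
\[
H[\xi,\xi] = \frac{\tau}{k \ell}\, B(\varphi), \qquad B(\varphi) = \sum_s\, \frac{t_s}{|s|}\, \Big(|\varphi_s|^2 - (1 + \kappa_s)\, (\hat s \cdot \varphi_s)^2\Big).
\]
The infinitesimal rigid motions lie in the kernel of $B$ by \eqref{2.2}, and they form a space of dimension $3 + 3\, (N - 2)$. It remains to show that the kernel has this dimension, and that the other eigenvalues are bounded away from zero uniformly in $\ell$.

On each octagon, expand the radial and angular components of $\varphi$ at the $n$th vertex in the modes $x_1\, e^{2in\vartheta}$ and $- i x_2\, e^{2in\vartheta}$, where $\vartheta = j \beta$, $- 3 \le j \le 4$. Put $X = (x_1,x_2)$, $g = \cos \vartheta$, and $h = \sin \vartheta \cot \beta$. The components of $\varphi_s$ parallel and normal to a side $s$ have the moduli $2 \sin \beta\, |g x_1 + h x_2|$ and $2 \sin \beta\, |h x_1 + g x_2|$. If $X'$ and $X''$ are the amplitudes on the inner and outer octagons, the corresponding block of $B$ is therefore $16 \sin \beta$ times
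\begin{equation} \label{2.7}
B_1(X') - \tfrac12\, B_1(X'') + B_2(X'' - X') = \tfrac12\, B_1(2X' - X'') + (B_2 - B_1)(X'' - X'),
\end{equation}
where
\[
B_1(X) = |h x_1 + g x_2|^2 - \kappa\, |g x_1 + h x_2|^2, \qquad B_2(X) = |x_2|^2 - \kappa'\, |x_1|^2.
\]
These forms have coefficients $O(\kappa)$, and
\[
\det B_1 = - \kappa\, (g^2 - h^2)^2, \qquad \det\, (B_2 - B_1) = - h^2 \kappa^2 + O(\kappa).
\]
So $B_1$ has a uniformly bounded inverse unless $j = \pm 1$, in which case $B_1 = (1 - \kappa) \cos^2 \beta\, |x_1 \pm x_2|^2$. Likewise $B_2 - B_1$ has a uniformly bounded inverse unless $j = 0$, in which case it equals $(\kappa - \kappa')\, |x_1|^2$. In view of \eqref{2.3}, the planar components contribute exactly three null directions, and the other eigenvalues stay away from zero.

For each of the $N - 2$ remaining components, \eqref{2.7} holds with scalar $X$, $B_1 = |X|^2 \sin^2 \vartheta/\sin^2 \beta$, and $B_2 = |X|^2$. These forms are independent of $\ell$, and there are again three null directions, one for each of $j = 0, \pm 1$.
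\end{proof}

Let $\zeta$ be the product of $\nabla w$ and a smooth radial function supported in the unit ball, normalized so that $\int \zeta \otimes \nabla w = \Id$. For $y \in \Y$, set
\[
w_i = w(\cdot - y_i), \qquad \zeta_i = \zeta(\cdot - y_i), \qquad U = \sum_i\, \sigma_i\, w_i, \qquad d(x) = \min_i\, |x - y_i|.
\]
The next two lemmas are a standard Lyapunov-Schmidt reduction (compare \cite{MPW,dPWY}), with the weights that we need.

\begin{lemma} \label{Lemma 2.2}
Let $\ell$ be large, let $y \in \Y$, and let $u$ be a continuous function vanishing at infinity with $|u - U|_\infty$ sufficiently small. For $h \in L^2(\R^N)$ and $g \in (\R^N)^\I$, the problem
\begin{equation} \label{2.8}
- \Delta \psi + \psi - f'(u)\, \psi = h + \sum_i\, \mu_i \cdot \zeta_i, \qquad \int \psi\, \zeta_i = g_i
\end{equation}
has a unique solution $(\psi,\mu)$ with $\psi \in H^2(\R^N)$, and $\norm[H^2]{\psi} \le C\, (|h|_2 + \norm[l^2]{g})$. If $g = 0$, then also $\norm[H^1]{\psi} \le C\, \norm[H^{-1}]{h}$. If $|h| \le \omega$ and $|g_i| \le \omega(y_i)$, where $\omega > 0$ is bounded and $|\nabla \log \omega| \le 1/2$, then
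\begin{equation} \label{2.9}
|\psi| + |\nabla \psi| \le C\, \omega, \qquad |\mu_i| \le C\, \omega(y_i).
\end{equation}
\end{lemma}

\begin{proof}
Subtracting a combination of the $\zeta_i$ from $\psi$, we may assume that $g = 0$. We first prove \eqref{2.9} as an a priori estimate. Since $\psi$ is bounded, after adding an arbitrarily small constant to $\omega$ we have $\sup |\psi|/\omega < \infty$. If $|\psi| \le C \omega$ fails, there is a sequence of problems with $\ell \to \infty$, $|u - U|_\infty \to 0$, $\sup |\psi|/\omega = 1$, and $\sup |h|/\omega \to 0$. Testing with $\nabla w_i$ and using $\omega(x) \le \omega(y_i)\, e^{|x - y_i|/2}$ gives $\max_i |\mu_i|/\omega(y_i) \to 0$.

Take points $x_0$ with $|\psi(x_0)| \ge \omega(x_0)/2$. A subsequence of $\psi(x_0 + \cdot)/\omega(x_0)$ converges locally to some $\psi_\infty \ne 0$ with $|\psi_\infty| \le e^{|x|/2}$. Either $- \Delta \psi_\infty + \psi_\infty = 0$, which is impossible with this growth, or, after a translation, $\psi_\infty = (- \Delta + 1)^{-1} (f'(w)\, \psi_\infty)$ and $\int \psi_\infty\, \zeta = 0$. In the second case, iterating the equation shows that $\psi_\infty$ decays exponentially. It is then a combination of the derivatives of $w$, and the constraint makes it zero, a contradiction. Testing with $\zeta_i$ bounds $\mu_i$, and interior estimates bound $\nabla \psi$.

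Uniqueness follows, and existence follows from the Fredholm alternative. The solution operator is symmetric and bounded in the $L^\infty$ norm, hence in the $L^1$ and $L^2$ norms. Testing with $\zeta_i$ gives $\norm[l^2]{\mu} \le C\, |h|_2$, so the operator is bounded from $L^2$ to $H^2$. By duality and interpolation it is bounded from $H^{-1}$ to $H^1$.
\end{proof}

Set $\eps = e^{- (1/2 + \nu)\, \ell}$, and let $\partial_l$ denote the derivative with respect to any coordinate of $y_l$.

\begin{lemma} \label{Lemma 2.3}
For large $\ell$ and $y \in \Y$, there is a unique $u_y = U + \phi \in H^2(\R^N)$ with $|\phi|_\infty$ small such that
\begin{equation} \label{2.10}
- \Delta u + u - f(u) = \sum_i\, \mu_i \cdot \zeta_i, \qquad \int u\, \zeta_i = 0
\end{equation}
for some $\mu$. The map $y \mapsto u_y \in H^1(\R^N)$ is $C^1$ and commutes with rigid motions, and
\begin{equation} \label{2.11}
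|\phi| + |\nabla \phi| \le C \eps\, e^{- \nu d}, \qquad |\partial_l \phi| + |\nabla \partial_l \phi| \le C \eps\, e^{- \nu\, |x - y_l|}.
\end{equation}
\end{lemma}

\begin{proof}
For $t, t' \ge 0$, let $m(t,t') = \min\, \{t^\alpha\, t',\, t\, (t')^\alpha\}$. This function is increasing and subadditive in $t'$, and it is at most $(t t')^{(1 + \alpha)/2}$. For bounded real $t$ and $t'$,
\[
|f(t + t') - f(t) - f(t')| + |t|\, |f'(t + t') - f'(t)| \le C\, m(|t|,|t'|).
\]
Since $(1 + \alpha)/2 = 1/2 + 4 \nu$, \eqref{2.5} gives $m(w_i,w_j) \le C \eps\, e^{- \nu\, |y_i - y_j|}\, e^{- 2 \nu\, |x - y_i|}$ for $i \ne j$. Hence
\[
\Big|f(U) - \sum_i\, \sigma_i\, w_i^{p-1}\Big| \le C \sum_{i \ne j}\, m(w_i,w_j) \le C \eps\, e^{- \nu d}.
\]
Also $|\int U \zeta_i| \le C e^{- \ell}$, and $|f(U + \phi) - f(U) - f'(U)\, \phi| \le C\, |\phi|^{1 + \alpha}$. So \eqref{2.9} and the contraction principle give $\phi$, the first estimate in \eqref{2.11}, and $|\mu_i| \le C \eps$. Uniqueness gives the equivariance, and the implicit function theorem gives the differentiability.

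The function $\partial_l \phi$ solves \eqref{2.8} with $u = u_y$ and
\[
h = \big(f'(u) - f'(w_l)\big)\, \partial_l U + \mu_l \cdot \partial_l \zeta_l, \qquad g_i = - \int \partial_l U\, \zeta_i - \int u\, \partial_l \zeta_i.
\]
The first term of $h$ is bounded by $C \sum_{j \ne l} m(w_l,w_j) + C\, |\phi|\, w_l^\alpha$, so $|h| \le C \eps\, e^{- \nu\, |x - y_l|}$. For $i \ne l$ we have $|g_i| \le C e^{- |y_i - y_l|}$. For $i = l$, the contributions of $\sigma_l\, w_l$ to the two integrals cancel, so $|g_l| \le C \eps$. Now \eqref{2.9} with $\omega = C \eps\, e^{- \nu\, |x - y_l|}$ completes the proof.
\end{proof}

The reduced energy $E^\infty(y) = \E^\infty(u_y)$ is invariant under rigid motions. To estimate it uniformly in $k$, we express its differential through differences $\eta_i - \eta_j$ only. Take a smooth function $\chi_0 : \R \to [0,1]$ that equals $1$ on $(- \infty,-2]$ and $0$ on $[-1,\infty)$, and define a partition of unity by
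\[
\chi_i = \chi_0(|x - y_i| - \ell/2), \qquad \theta_i = \chi_i + \Big(1 - \sum_j\, \chi_j\Big)\, \frac{e^{- |x - y_i|}}{\sum_j e^{- |x - y_j|}}.
\]
Then $\theta_i = 1$ for $|x - y_i| \le \ell/2 - 2$. With $r_i = e^{d(x) - |x - y_i|} \le 1$, we have
\begin{equation} \label{2.12}
\theta_i + |\nabla \theta_i| \le C r_i, \qquad |\partial_l \theta_i| + |\partial_l \nabla \theta_i| \le C\, (r_i r_l)^{1/2}, \qquad \sum_i\, |\nabla \theta_i| \le C.
\end{equation}
Extend $\eta \in (\R^N)^\I$ to the vector field $\bar \eta = \sum_i \theta_i\, \eta_i$, and let
\[
T_0(u) = \nabla u \otimes \nabla u - \tfrac12\, \big(|\nabla u|^2 + u^2\big)\, \Id, \qquad T(u) = T_0(u) + \tfrac1p\, |u|^p\, \Id.
\]
Differentiating the constraints in \eqref{2.10}, and then testing the equation with $\bar \eta \cdot \nabla u$, gives
\begin{equation} \label{2.13}
dE^\infty(y)[\eta] = - \sum_i \int (\mu_i \cdot \zeta_i)\, (\eta_i \cdot \nabla u) = - \int T(u) : \nabla \bar \eta, \qquad u = u_y.
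\end{equation}
The matrix $\int \zeta_i \otimes \nabla u$ is close to $\sigma_i\, \Id$, so $|\mu_i|$ is comparable to the length of the gradient of $E^\infty$ in $y_i$. In particular, critical points of $E^\infty$ give solutions of \eqref{1.2}.

\begin{lemma} \label{Lemma 2.4}
For large $\ell$, the function $R = E^\infty - E^\ast$ is $C^2$ on $\Y$, and for all $\xi, \eta \in (\R^N)^\I$ and $q = 2, \infty$,
\[
|dR(y)[\eta]| \le C e^{- (1 + \gamma)\, \ell}\, \norm[1]{\eta}, \qquad |d^2 R(y)[\xi,\eta]| \le C e^{- (1 + \gamma)\, \ell}\, \norm[q]{\xi}\, \norm[q']{\eta}.
\]
\end{lemma}

\begin{proof}
Integrating by parts,
\[
- \int T_0(U) : \nabla \bar \eta = - \sum_i\, \sigma_i \int w_i^{p-1}\, \bar \eta \cdot \nabla U.
\]
If $\bar \eta$ is replaced by $\eta_i$ in the $i$th term, the right side becomes the derivative of $- \sum_{i < j} \sigma_i \sigma_j\, \Psi(|y_i - y_j|)$ in the direction $\eta$. Moreover, $\nabla \bar \eta = \sum_{i,j} \theta_j\, \nabla \theta_i \otimes (\eta_i - \eta_j)$. So \eqref{2.13} gives
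\begin{equation} \label{2.14}
dR(y)[\eta] = \sum_{i \ne j}\, R_{ij}(y) \cdot (\eta_i - \eta_j),
\end{equation}
where
\[
R_{ij} = - \int \theta_j\, \big(T(u) - T_0(U)\big)\, \nabla \theta_i + \sigma_i \int \theta_j\, w_i^{p-1}\, \nabla U + R'_{ij}.
\]
Here $R'_{ij} = 0$ if $\{i,j\}$ is a bond, and $R'_{ij} = - \frac12\, \sigma_i \sigma_j\, \nabla_{y_i} \Psi(|y_i - y_j|)$ otherwise. Each $R_{ij}$ is $C^1$ and translation invariant. We claim that
\begin{equation} \label{2.15}
|R_{ij}| \le C e^{- (1 + \gamma)\, \ell - \gamma\, |y_i - y_j|}, \qquad |\partial_l R_{ij}| \le C e^{- (1 + \gamma)\, \ell - \gamma\, |y_i - y_j| - \gamma\, |y_i - y_l|}.
\end{equation}
For $R'_{ij}$ this follows from the second inequality in \eqref{2.5}.

The first integrand is supported in $\{d \ge \ell/2 - 2\}$. There $U$, $\phi$, and their gradients are bounded by
\[
Z = C e^{- (1/2 - \nu/4)\, \ell - \nu d/4}.
\]
Since $p \ge 2 + 8 \nu$, \eqref{2.11} gives
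\[
|T(u) - T_0(U)| \le C\, \big(Z \eps\, e^{- \nu d} + Z^p\big) \le C Z_1, \qquad Z_1 := e^{- (1 + \nu/2)\, \ell - \nu d/2}.
\]
Applying $\partial_l$ to $U$, $\phi$, or their gradients multiplies the bounds used here by $C r_l^{\nu/2}$.

On the support of the second integrand, $|x - y_i| \ge \ell/2 - 2$, and hence $|x - y_i| + d \ge \ell - 4$. So there
\[
w_i^{p-1}\, |\nabla U| \le C\, (1 + d)\, e^{- \ell - 8 \nu\, |x - y_i|} \le C Z_1\, r_i^\nu,
\]
and $|\partial_l (w_i^{p-1}\, \nabla U)| \le C Z_1\, (r_i r_l)^{\nu/2}$ in the same way.

By \eqref{2.12}, both integrands are thus bounded by $C Z_1\, (r_i r_j)^{\nu/2}$, and their $\partial_l$-derivatives by $C Z_1\, (r_i r_j r_l)^{\nu/2}$. We have
\[
e^{- \nu d/2}\, (r_i r_j r_l)^{\nu/2} \le e^{- 4 \gamma\, (|x - y_i| + |x - y_j| + |x - y_l|)},
\]
and the same bound holds with $l$ omitted. Integrating gives \eqref{2.15}.

By translation invariance, the derivative of $R_{ij}$ in the direction $\xi$ is unchanged if we subtract the constant $\xi_i$ from $\xi$. So for large $\ell$, \eqref{2.14}, \eqref{2.15}, \eqref{2.5}, and \eqref{2.6} give
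\[
|dR[\eta]| \le C e^{- (1 + \gamma)\, \ell} \sum_i\, \eta_i^\sharp, \qquad |d^2 R[\xi,\eta]| \le C e^{- (1 + \gamma)\, \ell} \sum_i\, \xi_i^\sharp\, \eta_i^\sharp.
\]
The conclusion follows from \eqref{2.6} and H\"older's inequality.
\end{proof}

The following proposition provides the solutions of \eqref{1.2} that we will perturb. The point is that $K$ does not depend on $k$.

\begin{proposition} \label{Proposition 2.5}
If $\ell$ is large and $k \ge k_0(\ell)$, then $E^\infty$ has a critical point $y^0 \in y^\ast + \Xi$ with $\norm[\infty]{y^0 - y^\ast} \le \rho/2$. If $\xi \in \Xi$ and $\norm[\infty]{\xi} < \rho/2$, then
\begin{equation} \label{2.16}
\big|dE^\infty(y^0 + \xi)[\eta] - H[\xi,\eta]\big| \le \frac{K}{6}\, \norm[2]{\xi}\, \norm[2]{\eta} \quad \forall \eta \in (\R^N)^\I,
\end{equation}
and $\Xi$ together with the infinitesimal rigid motions of $y^0 + \xi$ spans $(\R^N)^\I$.
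\end{proposition}

\begin{proof}
The bonds of $y^\ast$ on the edge $s$ have length $\ell_s + O(\ell/k)$, so
\[
dE^\ast(y^\ast)[\eta] = \sum_s \sum_{b \subset s}\, \big(\tau\, t_s + O(\tau \ell/k)\big)\, \hat s \cdot \eta_b = O(\tau \ell/k)\, \norm[1]{\eta}
\]
by \eqref{2.2}. If $\norm[\infty]{y - y^\ast} < \rho$, the Hessian of the term of $E^\ast$ belonging to a bond of $s$ is $M_s + O(\tau \rho + \tau \ell/k)$. Since $K \ge c\, \ell^{- (N+1)/2}\, e^{- \ell}$, Lemma \ref{Lemma 2.4} shows that for large $\ell$, and then large $k$,
\[
|dE^\infty(y^\ast)[\eta]| \le \frac{K \rho}{4}\, \norm[1]{\eta}, \qquad \big|(d^2 E^\infty(y) - H)[\xi,\eta]\big| \le \frac{K}{6}\, \norm[q]{\xi}\, \norm[q']{\eta}, \quad q = 2, \infty.
\]
Regard $H$ as an isomorphism from $\Xi$ to its dual. By Lemma \ref{Lemma 2.1} with $q = \infty$, the map $\xi \mapsto \xi - H^{-1}\, dE^\infty(y^\ast + \xi)$ is a contraction of $\{\xi \in \Xi : \norm[\infty]{\xi} \le \rho/2\}$. Its fixed point gives $y^0$ with $dE^\infty(y^0) = 0$ on $\Xi$.

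By \eqref{2.4}, the vertices of $(y^0 + \xi)/(k \ell)$ are within $C \rho/\ell$ of those of $\F$. So the orthogonal projection from their infinitesimal rigid motions to those of the vertices of $\F$ is onto, which is the last assertion. Since $E^\infty$ is invariant, it follows that $dE^\infty(y^0) = 0$. Integrating the Hessian estimate with $q = 2$ gives \eqref{2.16}.
\end{proof}

\section{Proofs of Theorems \ref{Theorem 1.1} and \ref{Theorem 1.2}}

Assume the hypotheses of Theorem \ref{Theorem 1.1}, and fix a large $\ell$. Constants may now depend on $\ell$ and $V$, but not on $k$ or $y$. If $W = 0$ a.e., the functions $u_{y^0}$ are the required solutions, so we exclude this case. Let $\varsigma = 1$ in case (i), let $\varsigma = - 1$ in case (ii), and let $\varsigma$ be the sign of $W$ near infinity in case (iii). For $y \in \Y$, write $u = u_y$ and
\[
D = \min_i\, |y_i|, \qquad \Lambda = \int |W|\, u^2.
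\]
In the next two lemmas, $o(\cdot)$ refers to $D \to \infty$ and is uniform in $k$ and $y$. We have $|u| + |\nabla u| \le C e^{- \nu d}$, and at most $C\, (1 + t)$ of the points satisfy $|y_i| \le t$. So by \eqref{1.5},
\begin{equation} \label{3.1}
\int |W(x)|\, e^{- \nu\, |x - y_i|}\, dx = o(|y_i|^{-2}), \qquad \Lambda = o(1/D).
\end{equation}

\begin{lemma} \label{Lemma 3.1}
There is $D_1$ such that for $D > D_1$ there is $\psi = \psi_y \in H^2(\R^N)$, depending on $y$ in a $C^1$ way in $H^1(\R^N)$, for which $u + \psi$ solves \eqref{2.10} with $- \Delta + V$ in place of $- \Delta + 1$, and
\begin{equation} \label{3.2}
\norm[H^1]{\psi}^2 \le C \Lambda, \qquad \int e^{- \nu d}\, \big(\psi^2 + |\nabla \psi|^2\big) = o(\Lambda).
\end{equation}
If $y$ is a critical point of $E(y) := \E(u + \psi)$, then $u + \psi$ solves \eqref{1.1}. The function $\Pi = \varsigma\, (E^\infty - E)$ satisfies
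\begin{equation} \label{3.3}
c\, \Lambda \le \Pi \le C \Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_0 = (- \Delta + 1)^{-1}$, and let $G_y$ be the solution operator of \eqref{2.8} with $u = u_y$ and $g = 0$. Since $W \to 0$, the operator $G_0\, |W|^{1/2} : L^2 \to H^1$ is compact. If $v = G_0\, |W|^{1/2} h$, then $G_y\, |W|^{1/2} h - v$ solves \eqref{2.8} with the data $f'(u)\, v$ and $- \int v\, \zeta_i$. These data tend to zero in $L^2$ and $l^2$ as $D \to \infty$, uniformly for $v$ in a compact set. Hence
\begin{equation} \label{3.4}
\big\|(G_y - G_0)\, |W|^{1/2}\big\|_{L^2 \to H^1} = o(1).
\end{equation}
In all three cases $1 - G_0 W = G_0\, (- \Delta + V)$ is invertible on $H^1$. So $1 - G_y W$ has a uniformly bounded inverse for large $D$, and the equation for $\psi$ becomes
\[
\psi = (1 - G_y W)^{-1}\, G_y\, \big(W u + f(u + \psi) - f(u) - f'(u)\, \psi\big).
\]
The nonlinear term, as a map from $H^1$ to $H^{-1}$, has derivative $O(\norm[H^1]{\psi}^\alpha)$ near $0$. The contraction principle and the implicit function theorem give $\psi$, and $\psi \in H^2$ by elliptic regularity. By \eqref{3.4},
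\[
\norm[H^1]{\psi - \psi_0} = o(\sqrt \Lambda), \qquad \psi_0 := (- \Delta + V)^{-1}\, (W u).
\]
Since $\psi_0$ is $\sqrt \Lambda$ times an element of a fixed compact subset of $H^1$, and $e^{- \nu d} \to 0$ locally uniformly, \eqref{3.2} follows. The first equality in \eqref{2.13} holds for $E$ and $u + \psi$ with the same proof. So the multipliers vanish at critical points of $E$.

We have $d\E^\infty(u)[\psi] = 0$ because $\int \psi\, \zeta_i = 0$. Expanding $\E(u + \psi)$, and using the equation for $\psi$ tested with $\psi$, we get
\[
E^\infty - E = \frac12 \int W u^2 + \frac12\, \Theta + o(\Lambda), \qquad \Theta := \int W u\, \psi_0.
\]
The upper bound in \eqref{3.3} follows. For the lower bound we consider the three cases.

In case (i), $\int W u^2 = \Lambda$ and $\Theta \ge 0$.

In case (ii), $\int W u^2 = - \Lambda$ and
\[
\Theta = \int \big(|\nabla \psi_0|^2 + \psi_0^2 + |W|\, \psi_0^2\big) \ge (1 + c) \int |W|\, \psi_0^2.
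\]
The Cauchy-Schwarz inequality gives $\Theta^2 \le \Lambda \int |W|\, \psi_0^2$, so $\Theta \le \Lambda/(1 + c)$.

In case (iii), $\Lambda \ge c\, e^{- aD}$, because $|u| \ge c$ on the unit ball around the point $y_i$ nearest to the origin. Fix $a/2 < a_1 < a_2 < 1$. Where $d$ is large, $u$ solves \eqref{1.2} and $|u|^{p-2} \le 1 - a_2^2$. Comparison with the supersolution $C \sum_i e^{- a_2 |x - y_i|}$ gives $|u| \le C e^{- a_1 d}$. Hence the integral of $u^2$ over any fixed ball is $o(\Lambda)$. It follows that $\varsigma \int W u^2 = \Lambda + o(\Lambda)$ and $|W u|_2^2 = o(\Lambda)$, and so $\Theta = o(\Lambda)$.
\end{proof}

Let $i_0$ be an index with $|y_{i_0}| = D$.

\begin{lemma} \label{Lemma 3.2}
If $D > D_1$ and $\eta_{i_0} = 0$, then
\[
|d\Pi(y)[\eta]| \le \big(o(1)\, \sqrt \Lambda + C \sqrt k\, \Lambda\big)\, \norm[2]{\eta}.
\]
\end{lemma}

\begin{proof}
By \eqref{2.13} and its analogue for $E$,
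\begin{equation} \label{3.5}
\varsigma\, d\Pi[\eta] = \int \big(T(u + \psi) - T(u)\big) : \nabla \bar \eta - \int W\, (u + \psi)\, \bar \eta \cdot \nabla (u + \psi).
\end{equation}
We need three estimates for $\bar \eta$. First, by \eqref{2.4} and \eqref{2.12},
\begin{equation} \label{3.6}
|\bar \eta|_\infty + |\nabla \bar \eta|_\infty \le C \sqrt k\, \norm[2]{\eta}.
\end{equation}
Next, let $y_i$ be a point nearest to $x$. Since $\ell$ is large, \eqref{2.5} gives $n(i,j) \le \nu\, |x - y_j|/8$. So by \eqref{2.6} and \eqref{2.12},
\[
|\bar \eta(x) - \eta_i| + |\nabla \bar \eta(x)| \le C \sum_j\, r_j\, |\eta_j - \eta_i| \le C e^{\nu d(x)/4}\, \eta_i^\sharp,
\]
and therefore
\begin{equation} \label{3.7}
\int e^{- \nu d}\, |\nabla \bar \eta|^2 \le C\, \norm[2]{\eta}^2.
\end{equation}
Finally, the graph is covered by a bounded number of shortest paths starting at $i_0$, and $|y_i| \ge |y_i - y_{i_0}|/2 \ge c\, n(i,i_0)$. The discrete Hardy inequality along these paths gives $\sum_i |\eta_i|^2/|y_i|^2 \le C\, \norm[2]{\eta}^2$. Together with \eqref{3.1}, this yields
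\begin{equation} \label{3.8}
\int |W|\, |\nabla u|^2\, |\bar \eta|^2 \le \sum_i\, o(|y_i|^{-2})\, \big(|\eta_i|^2 + (\eta_i^\sharp)^2\big) = o(1)\, \norm[2]{\eta}^2.
\end{equation}

Now
\[
|T(u + \psi) - T(u)| \le C e^{- \nu d}\, \big(|\psi| + |\nabla \psi|\big) + C\, \big(|\nabla \psi|^2 + \psi^2 + |\psi|^p\big).
\]
By \eqref{3.2}, \eqref{3.7}, and \eqref{3.6}, these two terms contribute $o(\sqrt \Lambda)\, \norm[2]{\eta}$ and $C \sqrt k\, \Lambda\, \norm[2]{\eta}$ to \eqref{3.5}. In the second integral of \eqref{3.5} we use $\int |W|\, (u + \psi)^2 \le C \Lambda$ and the Cauchy-Schwarz inequality. The part containing $\nabla u$ is $o(\sqrt \Lambda)\, \norm[2]{\eta}$ by \eqref{3.8}. The part containing $\nabla \psi$ is at most $C \sqrt k\, \Lambda\, \norm[2]{\eta}$ by \eqref{3.6}.
\end{proof}

Set $r = k^{-1/2}$. For large $k$, $A \in SO(N)$, $z \in \R^N$, and $\xi \in \Xi$ with $\norm[2]{\xi} < r$, define $y = y(A,z,\xi) \in \Y$ by
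\begin{equation} \label{3.9}
y_i = A\, (y^0_i + \xi_i - z).
\end{equation}
Thus $z$ is the position of the origin as seen from the framework. This map is a submersion by Proposition \ref{Proposition 2.5}.

\begin{lemma} \label{Lemma 3.3}
For every $D_0$ there is $c(D_0) > 0$ such that, for all large $k$, every configuration \eqref{3.9} with $D \le D_0$ has $\Lambda \ge c(D_0)$. Moreover, $\Lambda > 0$ whenever $\xi = 0$.
\end{lemma}

\begin{proof}
A bounded solution of $- \Delta u + u = f(u)$ in $\R^N$ that vanishes on a set of positive measure vanishes identically (see de Figueiredo and Gossez \cite{dFGo}). This gives the second assertion. If the first fails, there are configurations with $k \to \infty$, $D \le D_0$, and $\Lambda \to 0$. By \eqref{2.13} and \eqref{2.16}, their multipliers satisfy $|\mu_i| \le C r \to 0$. So a subsequence of the $u_y$ converges locally uniformly to a bounded solution. This solution is nontrivial because $D \le D_0$, and it vanishes a.e. on $\{W \ne 0\}$, a contradiction.
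\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 1.1}]
In this proof $o(\cdot)$ refers to $k \to \infty$, and $\Xi$ carries the Hilbert norm $\norm{\cdot} = \norm[2]{\cdot}$.

We first truncate the reduced energy. By \eqref{3.1} and \eqref{3.3},
\[
\omega_k := \sup\, \{\Pi(y) : y \in \Y,\, D \ge k\} = o(1/k).
\]
Choose $\delta = \delta_k > 0$ with $\omega_k = o(\delta)$ and $\delta = o(1/k)$. Let $h$ be a $C^1$ function with $0 \le h' \le 1$, $h(t) = t$ for $t \le \delta$, and $h(t) = 2 \delta$ for $t \ge 3 \delta$. For large $k$, Lemma \ref{Lemma 3.3} and \eqref{3.3} show that $h(\Pi) = 2 \delta$ at the configurations \eqref{3.9} with $D_1 < D \le D_1 + 1$. So $h(\Pi)$ extends by this constant to a $C^1$ function on all configurations \eqref{3.9}.

Let $\chi : \Xi \to [0,1]$ be smooth, supported in $\{\norm{\xi} < r\}$, and equal to $1$ on $\{\norm{\xi} \le r/2\}$, with $\norm{\nabla \chi} \le 4/r$. Set
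\[
Q(\xi) = \tfrac12\, H[\xi,\xi] + \chi(\xi)\, \Big(E^\infty(y^0 + \xi) - E^\infty(y^0) - \tfrac12\, H[\xi,\xi]\Big).
\]
Let $\Xi^\pm$ be the positive and negative spectral subspaces of $\varsigma H$. By \eqref{2.16} and Lemma \ref{Lemma 2.1} with $q = 2$,
\begin{equation} \label{3.10}
\norm{\nabla Q(\xi)} \ge \frac{K}{2}\, \norm{\xi}, \qquad |Q(\xi)| \le C\, \norm{\xi}^2, \qquad \pm \varsigma\, Q(\xi) \ge \frac{K}{4}\, \norm{\xi}^2 \text{ on } \Xi^\pm.
\end{equation}
On the complete manifold $SO(N) \times \R^N \times \Xi$, define the $C^1$ function
\[
\Phi(A,z,\xi) = \varsigma\, Q(\xi) - \chi(\xi)\, h\big(\Pi(y(A,z,\xi))\big).
\]
Where $\norm{\xi} < r/2$ and $h(\Pi) < \delta$, we have $\Phi = \varsigma\, (E(y) - E^\infty(y^0))$.

We will differentiate $\Phi$ in directions that keep the point nearest to the origin fixed. Given $\eta \in \Xi$, let $\partial_\eta$ be the derivative along $(\dot A,\dot z,\dot \xi) = (0,\eta_{i_0},\eta)$. Then $\dot y_i = A\, (\eta_i - \eta_{i_0})$, so Lemma \ref{Lemma 3.2} applies and gives
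\begin{equation} \label{3.11}
\big|\partial_\eta \Phi - \varsigma\, dQ(\xi)[\eta]\big| \le \Big(h'(\Pi)\, \big(\epsilon(D)\, \sqrt \Lambda + C \sqrt k\, \Lambda\big) + 4 \sqrt k\, h(\Pi)\Big)\, \norm{\eta}
\end{equation}
for $\norm{\xi} < r$, where $\epsilon(D) \to 0$ as $D \to \infty$.

Next we check that, for fixed $k$, $\Phi$ satisfies the Palais-Smale condition at nonzero levels. For $\norm{\xi} \ge r$ we have $\Phi = \varsigma\, Q$, so by \eqref{3.10} a Palais-Smale sequence eventually has $\norm{\xi} < r$. If $|z| \to \infty$ along it, then $D \to \infty$, so $\Lambda \to 0$ and $\Pi \to 0$. Then $\xi \to 0$ by \eqref{3.11} and \eqref{3.10}, and the level is $0$.

We now set up the linking. Let $\Gamma$ be a continuous map from the closed unit disk $\mathbb D$ to $\R^N$ whose boundary values run once along the polygon through the points $y^0_i$ of the inner octagon. By \eqref{2.4}, $|y^0_i - y^\ast_i| \le C k \rho$, where $C$ is independent of $\ell$. So the projection of this polygon to $\R^2$ winds once around $0$. Let
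\begin{gather*}
\Sigma = \mathbb D \times \{\xi \in \Xi^- : \norm{\xi} \le r\}, \qquad g_0(t,\xi) = (\Id,\Gamma(t),\xi),\\
S = \{(A,z,\xi) : z_1 = z_2 = 0,\, \xi \in \Xi^+\}.
\end{gather*}
Let $g$ be a continuous map from $\Sigma$ to $SO(N) \times \R^N \times \Xi$ that equals $g_0$ on $\partial \Sigma$. Its composition with $(A,z,\xi) \mapsto (z_1,z_2,\xi^-)$, where $\xi^-$ is the component of $\xi$ in $\Xi^-$, has Brouwer degree $\pm 1$ at $0$. So $g(\Sigma)$ meets $S$. For large $k$ we have the following three bounds.
\begin{enumerate}
\item[(a)] $\Phi \ge - \omega_k$ on $S$. Indeed, $\varsigma\, Q \ge 0$ there. If $\norm{\xi} < r$, then $|\xi_i| \le C$ by \eqref{2.4}, so $z$ is at distance at least $k$ from all the points $y^0_i + \xi_i$.
\item[(b)] $\Phi \le - \delta$ on $g_0(\partial \Sigma)$. If $\norm{\xi} \ge r/2$, then $\Phi \le - K r^2/16 \le - \delta$. Otherwise $z$ lies on the polygon, so $D \le C$, and $h(\Pi) = 2 \delta$ by Lemma \ref{Lemma 3.3}.
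\item[(c)] $\Phi < 0$ on the compact set $g_0(\Sigma)$. This follows from \eqref{3.10} if $\xi \ne 0$, and from $\Lambda > 0$ if $\xi = 0$.
\end{enumerate}
Hence $c_k := \inf_g\, \max_\Sigma\, \Phi \circ g$ lies in $[- \omega_k,0)$, and it exceeds the maximum of $\Phi$ on $g_0(\partial \Sigma)$. By the minimax principle (see, e.g., Ghoussoub \cite{Gh}), $\Phi$ has a critical point $(A,z,\xi)$ at the level $c_k$.

It remains to show that the truncations are inactive at this point. We have $\norm{\xi} < r$ by \eqref{3.10}. If $h'(\Pi) \ne 0$, then $\Lambda \le C \delta$, and Lemma \ref{Lemma 3.3} forces $D \to \infty$ with $k$. So \eqref{3.10} and \eqref{3.11} give
\[
\frac{K}{2}\, \norm{\xi} \le \norm{\nabla Q(\xi)} \le o(\sqrt \delta) + C \sqrt k\, \delta = o(\sqrt \delta).
\]
Thus $\norm{\xi} < r/2$ and $Q(\xi) = o(\delta)$, and
\[
h(\Pi) = \varsigma\, Q(\xi) - c_k \le o(\delta) + \omega_k < \delta.
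\]
Hence $\Phi = \varsigma\, (E(y) - E^\infty(y^0))$ near this point. Since \eqref{3.9} is a submersion, $y$ is a critical point of $E$, and $u_k = u_y + \psi_y$ solves \eqref{1.1} by Lemma \ref{Lemma 3.1}. On the unit ball around each $y_i$, $u_k$ is close to $\sigma_i\, w_i$ in $L^p$. So $u_k$ changes sign and $|u_k|_p^p \ge c\, k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 1.2}]
Let $q = p/(p - 2)$, and set
\[
J(u) = \int \big(|\nabla u|^2 + V u^2\big), \qquad \M = \{u \in H^1(\R^N) : |u|_p = 1\}.
\]
Let $\lambda_j$ be the infimum of $\sup J$ over the closed symmetric subsets of $\M$ of genus at least $j$. Critical points of $J|_\M$ with positive value give solutions of \eqref{1.1} after multiplication by a constant, and distinct pairs give distinct pairs. We quote three facts that hold under the present hypotheses from \cite[(2.10), Lemmas 2.3 and 2.4]{Pe}. The third goes back to \cite[Lemma 8]{ClWe}.
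\begin{enumerate}
\item[(1)] $0 < \lambda_1 \le \lambda_1^\infty < \lambda_2$.
\item[(2)] If $\lambda_1^\infty < \lambda_j < 2^{1/q}\, \lambda_1^\infty$, then $\lambda_j$ or $\widetilde \lambda_j = \big[\lambda_j^q - (\lambda_1^\infty)^q\big]^{1/q}$ is a critical value of $J|_\M$.
\item[(3)] If $\lambda_1^\infty < \lambda_j = \lambda_{j+1} < 2^{1/q}\, \lambda_1^\infty$, then $J|_\M$ has infinitely many critical points.
\end{enumerate}
By (1), $- \Delta + V$ has no eigenvalue in $(- \infty,0]$. Its essential spectrum is $[1,\infty)$, so the last assertion of the theorem is case (i) of Theorem \ref{Theorem 1.1}.

For the first assertion, we show that
\begin{equation} \label{3.12}
\lambda_{N+1} < 2^{1/q}\, \lambda_1^\infty.
\end{equation}
This suffices. Indeed, by (3) we may then assume that $\lambda_2 < \cdots < \lambda_{N+1}$. The numbers
\[
\widetilde \lambda_2 < \cdots < \widetilde \lambda_{N+1} < \lambda_1^\infty < \lambda_2 < \cdots < \lambda_{N+1}
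\]
are then distinct, and at least $N$ of them are critical values by (2).

To prove \eqref{3.12}, we suspend the $(N - 1)$-sphere of dipoles used in \cite{Pe} (compare \cite{ClWe}). Let $v_z = w(\cdot - z)/|w|_p$ and let $L$ be large. On the boundary of $\{|z| \le 1\} \times [-1,1] \subset \R^{N+1}$, consider the odd map
\[
F(z,t) = (1 + t)\, v_{Lz} - (1 - t)\, v_{-Lz}.
\]
If $t = \pm 1$, then $J(F) \le \lambda_1^\infty\, |F|_p^2$ since $W \ge 0$. Now let $|z| = 1$, and fix $a < a' < 2$. The decay of $w$ and \eqref{1.3} give
\[
\int v_{Lz}\, v_{-Lz} \le C e^{- a' L}, \qquad \int W v_{\pm Lz}^2 \ge c\, e^{- aL}.
\]
Writing $t_\pm = 1 \pm t$, we therefore have
\[
J(F) \le (t_+^2 + t_-^2)\, (\lambda_1^\infty - c\, e^{- aL}) + C e^{- a' L}, \qquad |F|_p^p \ge t_+^p + t_-^p - C e^{- a' L}.
\]
Since $t_+^2 + t_-^2 \le 2^{1/q}\, (t_+^p + t_-^p)^{2/p}$ and $t_+^p + t_-^p \ge 2$,
\[
\frac{J(F)}{|F|_p^2} \le 2^{1/q}\, (\lambda_1^\infty - c\, e^{- aL}) + C e^{- a' L} < 2^{1/q}\, \lambda_1^\infty
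\]
for large $L$. The image of $F/|F|_p$ has genus at least $N + 1$ by the Borsuk-Ulam theorem, and \eqref{3.12} follows.
\end{proof}

\end{document}
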